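# The regularity of weighted oriented paths and cycles is attained on the Scarf complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyarslan, Biermann, Lin and O'Keefe computed the regularity of edge ideals of naturally oriented paths and cycles with arbitrary weights. We give one short proof of both formulas. An induction on the number of generators shows that the regularity is attained at a face of the Scarf complex, and a count of these faces gives the formulas. The only algebraic inputs are the Taylor resolution and two textbook facts about regularity.

## 1. Introduction

Let $K$ be a field and $R=K[x_1,\dots,x_n]$. Index the edges of a naturally oriented path or cycle by their heads:

- for the path, $n\ge2$ and $E=\{2,\dots,n\}$;
- for the cycle, $n\ge3$ and $E=\{1,\dots,n\}$, with indices read modulo $n$.

Given positive integer weights $w_i$, the edge ideal is
$$I=(m_i: i\in E),\qquad m_i=x_{i-1}x_i^{w_i}.$$
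Call the edge $i$ *heavy* if $w_i\ge2$ and *light* otherwise. As in [2], we assume that some edge is heavy.

A nonempty set $Q=\{q_1<\dots<q_t\}$ of heavy edges is *admissible* if $q_{j+1}-q_j\ne2$ for all $j<t$ and, on the cycle, also $n+q_1-q_t\neq2$. Put
$$
F(Q)=\sum_{q\in Q}(w_q-1)+\sum_{j=1}^{t-1}\Big\lfloor\frac{q_{j+1}-q_j}{3}\Big\rfloor+
\begin{cases}
\big\lfloor\frac{q_1+1}{3}\big\rfloor+\big\lfloor\frac{n-q_t}{3}\big\rfloor&\text{for the path,}\\[4pt]
\big\lfloor\frac{n+q_1-q_t}{3}\big\rfloor&\text{for the cycle.}
\end{cases}
$$

**Theorem 1** ([2, Theorems 5.9 and 6.4]). *For both the path and the cycle,*
$$\operatorname{reg}R/I=\max\{F(Q): Q\text{ admissible}\}.$$

### Previous work

Zhu, Xu, Wang and Tang [10] treated the case in which every edge is heavy.

The proof of Theorem 1 in [2] uses polarization, a theorem of Lin and McCullough on labeled hypergraphs, Betti splittings, a lemma of Dao, Huneke and Schweig, and Jacques's formula for unweighted paths. It first settles two special families of paths, and then runs a three-case induction that carries the whole formula. The cycle requires a formula for a further auxiliary family and a second case analysis.

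I know of no other derivation of Theorem 1, but there are several related results.

- Casiday and Kara [3] give mapping cone recursions for Betti numbers. For paths, these suggest why distance two is special.
- Chau and Kara [4] use discrete Morse theory to construct minimal resolutions for weighted oriented forests and cycles, and deduce recursions for their Betti numbers.
- Erey and Faridi [6] describe the Betti numbers of simplicial forests by well ordered facet covers. This applies to the polarized path.
- Khosh-Ahang and Moradi [8] bound the regularity of certain hypergraphs above by a maximum over semi-induced matchings. Their invariant resembles ours but can be larger. For the polarization of $(x_1x_2^w,x_2x_3,x_3x_4^w)$ with $w\ge2$, it is $2w-1$, whereas the regularity is $w$.

We use none of these results.

### What is new

Let $M=(m_1,\dots,m_r)$ be any list of monomials, not necessarily a minimal generating set. Write $(M)$ for the ideal it generates. For $A\subseteq[r]=\{1,\dots,r\}$, put
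$$m_A=\operatorname{lcm}(m_i:i\in A),\qquad v(A)=\deg m_A-|A|,$$
where $m_\emptyset=1$. Call $A$ a *Scarf set* of $M$ if
$$m_i\nmid m_{A\setminus\{i\}}\qquad\text{for every } i\in[r].$$
This says that adding or removing any one index changes the lcm. For a minimal generating set, these are the faces of the Scarf complex of Bayer, Peeva and Sturmfels [1]. Let $s(M)$ be the maximum of $v(A)$ over all Scarf sets $A$.

**Theorem 2.** *Suppose that each $i\in[r]$ satisfies at least one of the following:*

(a) *$\deg\gcd(m_i,m_{[i-1]})\le1$;*

(b) *$m_i\nmid m_{[r]\setminus\{i\}}$.*

*Then $\operatorname{reg}R/(M)=s(M)$.*

If some $m_i=1$, both sides are read as $-\infty$.

The inequality $\ge$ is well known and holds for every monomial ideal [1]. Removing one generator at a time is also a standard technique; see [3] and [9]. The contribution of this note is the inequality $\le$ under the hypothesis above, together with the deduction of Theorem 1 from it.

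The simplification comes from separating the algebra from the counting. The induction in Section 2 involves no weights, floors or distances, and it does not distinguish paths from cycles. The count in Section 3 involves no homological algebra.

### Standard facts used

1. **Taylor resolution** [7, §7.1]. The module $R/(M)$ has a graded free resolution $T$ with basis $e_A$, $A\subseteq[r]$. The element $e_A$ has homological degree $|A|$ and degree $\deg m_A$, and
$$\partial e_A=\sum_{i\in A}\pm\frac{m_A}{m_{A\setminus\{i\}}}\,e_{A\setminus\{i\}}.$$
2. If $0\to U\to V\to W\to0$ is an exact sequence of finitely generated graded modules, then $\operatorname{reg}W\le\max\{\operatorname{reg}V,\operatorname{reg}U-1\}$ [5, §20.5].
3. If a linear form $x$ is a nonzerodivisor on such a module $V$, then $\operatorname{reg}V/xV=\operatorname{reg}V$ [5, §20.5].

## 2. Proof of Theorem 2

**Lower bound.** Let $A$ be a Scarf set, and work in $T\otimes_RK$. The Scarf condition for $i\in A$ says that $\partial e_A=0$. The condition for $i\notin A$ says that $e_A$ has coefficient zero in every boundary. So $\operatorname{Tor}_{|A|}(R/(M),K)$ is nonzero in degree $\deg m_A$, and $\operatorname{reg}R/(M)\ge v(A)$.

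**Upper bound.** We use induction on $r$. The claim is trivial if $r=0$ or some $m_i=1$. Note that the hypothesis passes to sublists.

*Case 1: some $m_i$ is a variable $x$.* Let $M'$ be the sublist of monomials not divisible by $x$. Then $(M)=(M')+(x)$, and $x$ is a nonzerodivisor on $R/(M')$. Every Scarf set $A$ of $M'$ is a Scarf set of $M$, because $x$ divides each omitted monomial but does not divide $m_A$. By fact 3 and induction,
$$\operatorname{reg}R/(M)=\operatorname{reg}R/(M')\le s(M')\le s(M).$$

*Case 2: every $m_i$ has degree at least $2$.* Now either of (a) and (b), for $i=r$, gives
$$m_r\nmid m_{[r-1]}.\tag{1}$$
Put $d=\deg m_r$ and $u_i=m_i/\gcd(m_i,m_r)$, and let
$$M'=(m_1,\dots,m_{r-1}),\qquad M''=(u_1,\dots,u_{r-1}).$$
For $B\subseteq[r-1]$ we have $m_{B\cup\{r\}}=m_ru_B$, where $u_B=\operatorname{lcm}(u_i:i\in B)$. Hence, for $i<r$,
$$m_i\mid m_{B\cup\{r\}}\iff u_i\mid u_B.\tag{2}$$
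The list $M''$ satisfies the hypothesis: (a) persists because $u_j\mid m_j$ for all $j<r$, and (b) persists by (2).

By (1), every Scarf set of $M'$ is a Scarf set of $M$. Thus $s(M')\le s(M)$.

By (1) and (2), if $A$ is a Scarf set of $M''$, then $A\cup\{r\}$ is a Scarf set of $M$. Its value is $(\deg u_A-|A|)+d-1$. Thus $s(M'')+d-1\le s(M)$.

Since $(M'')=(M'):m_r$, there is an exact sequence
$$0\to \big(R/(M'')\big)(-d)\to R/(M')\to R/(M)\to0.$$
By fact 2 and induction,
$$\operatorname{reg}R/(M)\le\max\{s(M'),\ s(M'')+d-1\}\le s(M).\qquad\blacksquare$$

## 3. Proof of Theorem 1

On the path, list the generators as $m_2,\dots,m_n$. Each $m_i$ satisfies (a), since $x_i$ occurs in no earlier generator. On the cycle, choose a heavy edge $p$ and list the generators as $m_{p+1},\dots,m_{p+n}=m_p$. All but the last satisfy (a) for the same reason. The last satisfies (b), since it is the only generator divisible by $x_p^2$. In both cases Theorem 2 gives
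$$\operatorname{reg}R/I=s:=\max\{v(A):A\subseteq E\text{ is Scarf}\}.$$

For $A\subseteq E$, call an edge $i$

- a *start* of $A$ if $i\in A$ and $i-1\notin A$;
- a *hole* of $A$ if $i\notin A$ and both of its neighbours $i-1,i+1$ lie in $A$.

The exponent of $x_i$ in $m_A$ is $w_i$ if $i\in A$, is $1$ if $i+1$ is a start, and is $0$ otherwise. Therefore
$$v(A)=\sum_{i\in A}(w_i-1)+\#\{\text{starts of }A\}.\tag{3}$$
Moreover, $m_i$ divides $m_{A\setminus\{i\}}$ exactly when $w_i=1$ and $i-1,i+1\in A$. Therefore
$$A\text{ is Scarf}\iff\text{no light edge has both neighbours in }A.\tag{4}$$

A nonempty set $Q=\{q_1<\dots<q_t\}\subseteq E$ determines integer intervals, which we call its *blocks*:
$$
\begin{aligned}
&(-1,q_1],\ (q_1,q_2],\ \dots,\ (q_t,n]&&\text{on the path},\\
&(q_1,q_2],\ \dots,\ (q_t,q_1+n]&&\text{on the cycle}.
\end{aligned}
$$
Each edge lies in exactly one block. A nonempty set $Q$ of heavy edges is admissible exactly when no block with both ends in $Q$ has length $2$, and
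$$F(Q)=\sum_{q\in Q}(w_q-1)+\sum_{\text{blocks }(a,b]}\Big\lfloor\frac{b-a}{3}\Big\rfloor.\tag{5}$$
It remains to compare (3) with (5).

**Step 1: $s\ge F(Q)$ for every admissible $Q$.**

In each block $(a,b]$ of length at least $3$, mark the edges
$$a+3,\ a+6,\ \dots,\ a+3\lfloor (b-a)/3\rfloor,$$
and move the last mark to $b$ if $b\in Q$. Let $A$ consist of $Q$ and the marked edges.

Since $Q$ is admissible, two successive members of $A$ (in cyclic order on the cycle) are either at distance at least $3$ or are adjacent members of $Q$. So an edge with both neighbours in $A$ lies in $Q$, and $A$ is Scarf by (4). Every marked edge is a start, so $v(A)\ge F(Q)$ by (3) and (5).

**Step 2: some Scarf set of value $s$ has no holes.**

Among the Scarf sets of value $s$, choose $A$ with the fewest holes. Suppose that $i$ is a hole. By (4), $i$ is heavy.

If $A\cup\{i\}$ is Scarf, add $i$ to $A$. In (3), this loses the start $i+1$ and gains $w_i-1\ge1$, so the value does not drop.

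Otherwise, some light edge $j$ has both neighbours in $A\cup\{i\}$. Since $A$ is Scarf, one of them is $i$. Thus $j=i\pm1$ lies in $A$ and is an end of a run of at least two consecutive edges of $A$. Delete $j$ from $A$. The result is Scarf by (4). It has the same number of starts, and hence the same value.

Either move destroys the hole $i$ and creates no new hole. This contradicts the choice of $A$.

**Step 3: $s\le F(Q)$ for some admissible $Q$.**

Take $A$ as in Step 2. If $c$ is a start of $A$, then neither $c-1$ nor $c-2$ lies in $A$. Consider an interval $(a,b]$ with $a\in A$, or with $a=-1$ on the path. The first start in it is at least $a+3$, and successive starts differ by at least $3$. Hence
$$(a,b]\text{ contains at most }\lfloor(b-a)/3\rfloor\text{ starts of }A.\tag{6}$$

Let $Q$ be the set of heavy edges in $A$, and suppose first that $Q\ne\emptyset$. If $q,q+2\in Q$, then $q+1$ is heavy by (4), and it lies in $A$ because $A$ has no holes. So $q+1\in Q$, and $Q$ is admissible. Applying (6) to each block of $Q$ gives $s=v(A)\le F(Q)$, by (3) and (5).

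If $Q=\emptyset$, then $s$ is the number of starts of $A$. Apply (6) to $(-1,n]$ on the path, or to one full turn of the cycle. This gives $s\le\lfloor (n+1)/3\rfloor$ or $s\le\lfloor n/3\rfloor$, respectively. For any heavy edge $p$, the set $\{p\}$ is admissible, and $s\le F(\{p\})$ because $w_p-1\ge1$ and
$$\Big\lfloor\frac{n+1}{3}\Big\rfloor\le1+\Big\lfloor\frac{p+1}{3}\Big\rfloor+\Big\lfloor\frac{n-p}{3}\Big\rfloor.$$

Steps 1 and 3 prove Theorem 1. $\blacksquare$

## 4. A by-product

Theorem 2 also applies to other graphs and orientations. Let $D$ be a weighted oriented graph with edge ideal
$$I(D)=\big(xy^{w(y)}:(x,y)\in E(D)\big).$$
Call the edge $(x,y)$ heavy if $w(y)\ge2$ and light otherwise. Write $V(A)$ for the set of endpoints of the edges in $A$.

**Corollary 3.** *Suppose that no two heavy edges have the same head, and that the light edges form a forest in the underlying graph. Then*
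$$\operatorname{reg}R/I(D)=\max_A\Big(|V(A)|+\sum_{(x,y)\in A}(w(y)-2)\Big),$$
*where $A$ ranges over the edge sets such that no light edge $e$ of $D$ has both ends in $V(A\setminus\{e\})$.*

*Proof.* List the light edges first, working outward from a root in each tree, so that they satisfy (a). The generator of a heavy edge $(x,y)$ is the only one divisible by $y^2$, so it satisfies (b). The stated sets $A$ are then exactly the Scarf sets, and
$$\deg m_A=|V(A)|+\sum_{(x,y)\in A}(w(y)-1).$$
Now apply Theorem 2. $\blacksquare$

This covers all forests oriented away from their roots, with arbitrary weights.

Without either hypothesis, the regularity need not be attained on the Scarf complex:

- The unweighted $5$-cycle has $s=1$ and regularity $2$.
- The list $M=(a^2b,\ bc^2,\ c^2d,\ de^2)$, in five variables $a,\dots,e$, has $s(M)=4$. The only sets with lcm $a^2bc^2de^2$ are two triples and the full set. So the Taylor complex gives a nonzero $\operatorname{Tor}_3$ in degree $8$, and $\operatorname{reg}R/(M)\ge5$.
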